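\documentclass[aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm,microtype}
\usepackage{hyperref}
\usepackage{braket}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Optimal multiparameter sensing of time-dependent signals with a nonlinear quantum energy pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely $N$ photons can estimate $p$ parameters of a time-dependent linear bosonic network, when the generators need not commute and arbitrary control is allowed. The attainable Fisher matrices are characterized exactly by a semidefinite condition, which gives a variational formula for the least weighted mean-square error. We then show that one Kerr-nonlinear pump attains at least the fraction $1-2p/N$ of the quantum Fisher matrix of any competing strategy, for any number of modes. It is exactly optimal when the generators within each interrogation window commute. The number of Kerr pulses is independent of $N$, and the readout detects a single photon. For the two quadratures of an oscillating signal, Kerr pulses during the interrogation lower the error by a factor $\pi^2/8$ at large $N$, compared with the best passive linear control. All results are analytic and assume lossless dynamics.
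\end{abstract}

\maketitle

\emph{Introduction.---}
An entangled probe of $N$ photons can carry a quantum Fisher information (QFI) of order $N^2$ \cite{Giovannetti2006}. For one unknown parameter the best prefactor is known. It is set by the spectral width of the generator \cite{PangBrun2014} or, with control, by the time integral of the instantaneous width \cite{PangJordan2017}. With several unknowns, the probes, controls and measurements that are best for different parameters conflict \cite{Ragy2016}. Both the best compromise and a way to realize it must then be found.

For static Hamiltonians, optimal protocols are known in symmetric models \cite{Kolenderski2008,Baumgratz2016,Yuan2016}, and a semidefinite program covers the general controlled case \cite{Gorecki2020}. For time-dependent signals, Hu \emph{et al.}\ maximized the trace of the QFI matrix for two parameters of SU(2) dynamics. They gave an upper bound for more parameters and left weighted estimation errors open \cite{Hu2024}. Other recent work treats one target parameter or function among several unknowns \cite{Hu2026,Abbasgholinejad2026}, or optimizes sequential strategies numerically \cite{Li2026}. Liu \emph{et al.}\ showed that the QFI matrix of a many-particle probe is a classical covariance matrix up to $o(N^2)$, and gave a one-particle readout for commuting generators \cite{Liu2026}.

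Bosonic cavities allow such bounds to be turned into pulse sequences. Peng showed that a Kerr-nonlinear pump coupled to linear terminals prepares and reads out the optimal probe for any one-parameter linear signal, with one Kerr pulse at each end of an uninterrupted interrogation \cite{Peng2026}. That work names noncommuting multiparameter signals as an open direction. Existing constructions for such signals include twisting sequences for rotation sensing \cite{Denis2025} and numerically optimized Gaussian probes for scattering networks \cite{Weimar2026}.

Here we solve the noncommuting problem, including control during the interrogation. We first find the exact set of attainable Fisher matrices. We then give a pump sequence that comes within a factor $1-2p/N$ of every strategy. Two ingredients make this possible. One is a mean-field inequality whose error depends on the number of parameters and not on the number of modes. The other is an exact controlled reflection, built from twelve self-Kerr pulses at any photon number. Proofs are given in the Supplemental Material (SM).

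\emph{Sensing protocol.---}
We use the controls of Ref.~\cite{Peng2026}. In the rotating frame, $M$ terminals $\hat{\bm a}=(\hat a_1,\dots,\hat a_M)^\tp$ feel the signal
\begin{equation}
\hat H_{\rm sig}(t;\bm\theta)=\hat{\bm a}^\dagger Q_{\bm\theta}(t)\hat{\bm a},
\qquad \bm\theta\in\mathbb R^p,
\end{equation}
with $Q_{\bm\theta}$ Hermitian. A unit vector $\bm u$ defines a mode $\hat c_{\bm u}=\bm u^\dagger\hat{\bm a}$, with number operator $\hat n_{\bm u}$ and Fock states $\ket N_{\bm u}$. The pump mode $\hat b$ supplies swaps and Kerr pulses,
\begin{equation}
\hat S_{\bm u}=e^{-\ii\frac\pi2(\hat c_{\bm u}^\dagger\hat b+\hat b^\dagger\hat c_{\bm u})},
\qquad
\hat U_K=e^{-\ii\frac\pi2\hat n_b(\hat n_b-1)} .
\end{equation}
We add linear reference cavities, which couple to the pump in the same way but feel no signal.

Divide the interrogation $[0,T]$ into $m$ windows, and let $u_l(\bm\theta)$ be the one-photon propagator of window $l$. At the operating point $\bm\theta_0$ the generators are
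\begin{equation}
K^{(l)}_a=\ii u_l^\dagger\partial_au_l,
\qquad
\hat G^{(l)}_a=\hat{\bm a}^\dagger K_a^{(l)}\hat{\bm a}.
\end{equation}
A \emph{strategy} consists of any initial state, any $\bm\theta$-independent operations between windows, and any final measurement. Ancillas, intermediate measurements and feedback are allowed, and these operations use no signal time. The only restriction is that the terminals hold $N$ photons in each window. The case of at most $N$ photons is covered by adding one signal-free terminal. Reference~\cite{Peng2026} treats $m=p=1$, and continuous control is the limit of short windows.

A strategy has a classical Fisher information (FI) matrix $F_C$ and a QFI matrix $F_Q\succeq F_C$. For a weight matrix $W\succ0$, its best locally unbiased estimator has weighted mean-square error $\mathcal E_W=\Tr WF_C^{-1}$ per run.

\emph{Precision limit.---}
For an $N$-photon state $\rho$, define the Hermitian $p\times p$ matrix
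\begin{equation}
[\Gamma_l(\rho)]_{ab}=\langle\hat G_a^{(l)}\hat G_b^{(l)}\rangle_\rho
-\langle\hat G_a^{(l)}\rangle_\rho\langle\hat G_b^{(l)}\rangle_\rho .
\end{equation}

\emph{Result 1.} Some strategy has $F_C\succeq F$ if and only if there are states $\rho_l$ and complex $p\times p$ matrices $Y_l$ such that
\begin{equation}
F\preceq4A^\tp A,\quad A=\sum_l\RE Y_l,\quad Y_l^\dagger Y_l\preceq\Gamma_l(\rho_l).
\label{eq:exact}
\end{equation}
If some strategy has invertible $F_C$, the least error is
\begin{equation}
\mathcal E_W^{\min}=\frac14\max_{Z\neq0}
\left[\frac{\|ZW^{1/2}\|_{2/3}}{\sum_l\max_\rho\Tr\sqrt{Z\Gamma_l(\rho)Z^\tp}}\right]^2 .
\label{eq:cost}
\end{equation}
Here $Z$ is a real $p\times p$ matrix, and $\|X\|_q^q$ is the sum of the $q$th powers of the singular values of $X$.

The last condition in Eq.~\eqref{eq:exact} is a linear matrix inequality in $(Y_l,\rho_l)$, by a Schur complement. Thus the search over all control sequences separates into one convex constraint per window. For continuous control, the sum in Eq.~\eqref{eq:cost} becomes a time integral and the generators become $\partial_aQ_{\bm\theta}(t)$. The proof does not use the bosonic structure, so Result~1 holds for any finite-dimensional sensor.

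For $p=1$ we recover $F_C=N^2[\sum_l(\kappa_+^{(l)}-\kappa_-^{(l)})]^2$, where $\kappa^{(l)}_\pm$ are the extreme eigenvalues of $K^{(l)}$. This is the optimum of Ref.~\cite{Peng2026} for one window and that of Ref.~\cite{PangJordan2017} for short windows. In general, attaining Eq.~\eqref{eq:exact} calls for arbitrary many-photon unitaries. We now show how close the pump comes with a fixed number of pulses.

\emph{Probe preparation.---}
A single \emph{marker} photon occupies one of $r$ reference cavities $c_1,\dots,c_r$, and $\ket j$ denotes the marker in $c_j$. Two more reference cavities serve as helpers: $e$ is empty and $f$ holds two photons. The $N$ probe photons start in a fixed terminal mode $\bm w$.

A Kerr pulse between two swaps gives the phase $\pm\ii$ to the odd-number states of any chosen mode. Two such pulses exchange two modes $x,y$ only if their total photon number is odd. We call this gate $\hat C_{xy}$. Two such exchanges give
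\begin{equation}
\hat Z_{xy}=
\begin{cases}
\ii^{\,\hat n_y-\hat n_x},& n_x+n_y\text{ odd},\\
1,& n_x+n_y\text{ even}.
\end{cases}
\end{equation}
For every terminal mode $\bm u$ and marker cavity $c$ we then have
\begin{equation}
\hat C_{cf}^{-1}\hat Z_{\bm ue}^{-1}\hat Z_{\bm uc}\hat C_{cf}
=(-1)^{\hat n_c\hat n_{\bm u}}.
\label{eq:gate}
\end{equation}
This identity is exact for all $n_{\bm u}$, restores the helpers, and uses twelve Kerr pulses.

When the marker is in $c$, Eq.~\eqref{eq:gate} applies the reflection $\mathbb I-2\bm u\bm u^\dagger$ to the terminals. Given a target mode $\bm v_j$, fix its phase by $\bm w^\dagger\bm v_j\ge0$ and take $\bm u\propto\bm w-\bm v_j$. The reflection then sends $\bm w$ to $\bm v_j$. No gate is needed if $\bm v_j=\bm w$. One gate per marker cavity gives an operation $\hat\Xi=\hat\Xi^{-1}$ with
\begin{equation}
\hat\Xi\sum_j\sqrt{\mu_j}\ket j\ket N_{\bm w}
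=\sum_j\sqrt{\mu_j}\ket j\ket N_{\bm v_j}.
\label{eq:probe}
\end{equation}
The modes $\bm v_j$ need not be orthogonal, which is essential for noncommuting signals.

\emph{Programmable optimal probe.---}
Assign to each mode the vector $\bm k^{(l)}(\bm v)\in\mathbb R^p$ with components $\bm v^\dagger K^{(l)}_a\bm v$. Let $\Sigma_l(\mu)$ be its covariance matrix when $\bm v$ is drawn from a probability distribution $\mu$. For every $N$-photon state $\rho$ there is a $\mu$, supported on at most
\begin{equation}
r=(p+1)(p+2)/2
\end{equation}
modes, such that
\begin{equation}
\RE\Gamma_l(\rho)\preceq\gamma^2N^2\,\Sigma_l(\mu).
\label{eq:meanfield}
\end{equation}
With $q=\sqrt{p(p-1)}$, the constant is
\begin{equation}
\gamma=\min\Big\{\frac{q+\sqrt{q^2+N^2}}{N},\;1+\frac MN\Big\}.
\label{eq:gamma}
\end{equation}
One may take $\gamma=1$ if the $K^{(l)}_a$ commute for different $a$. Equation~\eqref{eq:meanfield} is a finite-$N$ counterpart of the classical-covariance picture of Ref.~\cite{Liu2026}, and it identifies the classical variable with a choice of mode.

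A \emph{pump program} is a choice, for each window, of a distribution $\mu_l$ on $r$ modes and a real $p\times p$ matrix $Y_l$ with
\begin{equation}
Y_l^\tp Y_l\preceq\Sigma_l(\mu_l).
\label{eq:program}
\end{equation}
This condition does not involve $N$.

To find the pulses, let $\bm\varphi_l\in\mathbb R^r$ have entries $\sqrt{\mu_{lj}}$. Let $\Delta_l$ be the $r\times p$ matrix with rows $\sqrt{\mu_{lj}}\,[\bm k^{(l)}(\bm v_{lj})-\bar{\bm k}^{(l)}]^\tp$, where the bar denotes the mean. Then $\bm\varphi_l^\tp\Delta_l=0$ and $\Delta_l^\tp\Delta_l=\Sigma_l$. Since $r\ge2p+1$, we can form another $r\times p$ matrix,
\begin{equation}
\tilde Y_l=\begin{pmatrix}0\\Y_l\\(\Sigma_l-Y_l^\tp Y_l)^{1/2}\\0\end{pmatrix},
\label{eq:Ytilde}
\end{equation}
whose top block is a single row. Let $\bm e_0$ be the first basis vector. The matrices $(\bm e_0,\tilde Y_l)$ and $(\bm\varphi_l,\Delta_l)$ have the same Gram matrix, so an orthogonal matrix $O_l$ maps the first to the second.

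The marker starts in $\bm e_0$. In window $l$ we apply $O_l$ to the marker and then $\hat\Xi_l$, and let the signal act. We then undo the known evolution $u_l(\bm\theta_0)$, and apply $\hat\Xi_l$ and $O_l^\tp$. All steps other than $\hat\Xi_l$ are passive and need only swaps.

\emph{Readout.---}
At $\bm\theta_0$ each window acts as the identity. To first order in $\bm\delta=\bm\theta-\bm\theta_0$, the marker ends in the state
\begin{equation}
\bm e_0-\ii N\tilde A\bm\delta,\qquad\tilde A=\sum_l\tilde Y_l ,
\label{eq:marker}
\end{equation}
up to a global phase. The contributions of the windows therefore add coherently.

We multiply the components orthogonal to $\bm e_0$ by $\ii$, and apply an orthogonal matrix $O$ that sends $\bm e_0$ to the uniform vector. The marker is then found in cavity $j$ with probability
\begin{equation}
P_j=\frac1r+\frac{2N}{\sqrt r}(O\tilde A\bm\delta)_j+\mathcal O(\delta^2).
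\label{eq:prob}
\end{equation}
Hence
\begin{equation}
F_C=4N^2\tilde A^\tp\tilde A\succeq4N^2\Big(\sum_lY_l\Big)^{\!\tp}\Big(\sum_lY_l\Big).
\label{eq:FC}
\end{equation}
The $N$ probe photons are never measured. Combining Eqs.~\eqref{eq:meanfield} and \eqref{eq:FC} gives our main result.

\emph{Result 2.} For all $N$, $M$, $p$ and $m$, and for every strategy with QFI matrix $F_Q$, there is a pump program with
\begin{equation}
F_C\succeq\frac{F_Q}{\gamma^2}\succeq\Big(1-\frac{2\min\{p,M\}}N\Big)F_Q .
\label{eq:main}
\end{equation}
It uses at most $12(p+1)(p+2)$ Kerr pulses per window, $r+2$ reference cavities and three reference photons. If the generators within each window commute, then $F_C\succeq F_Q$.

Equation~\eqref{eq:main} is a matrix inequality, so it applies to every weight $W$. The error guaranteed by the best program is given by Eq.~\eqref{eq:cost}, with $\Gamma_l(\rho)$ replaced by $N^2\Sigma_l(\mu)$. It is at most $\gamma^2\mathcal E_W^{\min}$.

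\emph{Two-terminal examples.---}
Consider the two quadratures of a signal of known frequency,
\begin{equation}
\hat H_{\rm sig}=(\theta_1\cos\omega t+\theta_2\sin\omega t)\frac{\hat n_1-\hat n_2}2,
\label{eq:ac}
\end{equation}
observed for a whole number of periods, with $W=\mathbb I$. Result~1 shows that no control can do better than
\begin{equation}
\mathcal E^{\min}=\frac8{N^2T^2}.
\end{equation}
With $n\ge3$ equal windows per period, the pump reaches $\mathcal E^{\min}/\operatorname{sinc}^2(\pi/n)$, where $\operatorname{sinc}x=\sin x/x$.

Now allow any entangled $N$-photon probe and any measurement, but only passive linear control during the interrogation, on any number of modes. Then
\begin{equation}
\mathcal E\ge\frac{\pi^2}{(\sqrt2+\sqrt{2+N^2})^2\,T^2}.
\label{eq:linear}
\end{equation}
The ratio to $\mathcal E^{\min}$ tends to $\pi^2/8$. Six windows per period already beat Eq.~\eqref{eq:linear} for all $N\ge25$. For one parameter linear control is optimal \cite{PangJordan2017}, so this need for nonlinear control first arises at $p=2$. Related uses of control for oscillating signals appear in Refs.~\cite{Isogawa2026,Kannan2026}.

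As a noncommuting example, let both the frequency difference and the complex coupling of the terminals be unknown, so that $Q_{\bm\theta}=\bm\theta\cdot\bm\sigma/2$ in the laboratory frame. For any bare detuning, Eq.~\eqref{eq:cost} with continuous control gives $\mathcal E^{\min}=9/[N(N+2)T^2]$. This is the known limit for three-axis rotations \cite{Kolenderski2008,Baumgratz2016}. Four modes forming a regular tetrahedron on the Bloch sphere give the pump $9/(N^2T^2)$ for short windows. A correction of order $1/N$ in Eq.~\eqref{eq:main} is thus actually present.

\emph{Experimental realization.---}
The only nonlinear operation is the Kerr pulse of Ref.~\cite{Peng2026}, and the initial Fock states are again taken as given. For an uninterrupted interrogation, alternating between programs from run to run reduces the cost of Result~2 to $12p$ Kerr pulses for preparation and $12p$ for decoding. This order is optimal. For $p$ relative phases, any preparation from three occupied modes needs at least $p-2$ Kerr pulses to be optimal as $N\to\infty$.

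With the pulse durations quoted in Ref.~\cite{Peng2026}, one controlled reflection lasts $12(2\times0.122+0.096)\,\mu{\rm s}\approx4.1\,\mu{\rm s}$. A multiwindow protocol therefore requires a signal that is slow on this scale or can be gated. We have not analyzed photon loss or pulse errors, which will limit the useful $N$.

\emph{Conclusion.---}
We have found the exact local precision limit for any number of parameters of a time-dependent linear network under arbitrary control. One Kerr pump approaches it with a relative error of order $p/N$, independent of the size of the network, and with a pulse count independent of $N$. The one-parameter optimum of Ref.~\cite{Peng2026} is the simplest case.

Two questions remain. The first is whether the correction of order $1/N$ can be removed with a bounded number of pulses. The second is how the best program changes under loss.

\begin{widetext}
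\section*{Supplemental material}
We prove Result~1, the bound \eqref{eq:meanfield}, the gate identity \eqref{eq:gate} and Result~2. We then derive the examples and the pulse counts.

\section{Exact finite-time limit}
\label{S:exact}

\subsection{Upper bound}
Purify the strategy and defer all intermediate measurements. By Naimark's theorem, the last measurement can be taken to be projective. This leaves $F_C$ unchanged and cannot decrease $F_Q$.

At $\bm\theta_0$, let $\ket{\psi_l}$ be the state entering window $l$ and $\rho_l$ its terminal marginal. Let $\hat V_l$ be the evolution from that moment to the end, and $\ket\psi$ the final state. The product rule gives
\begin{equation}
\ket{\partial_a\psi}=-\ii\sum_l\ket{y_a^{(l)}}-\ii\sum_l\langle\hat G^{(l)}_a\rangle_{\rho_l}\ket\psi,
\qquad
\ket{y_a^{(l)}}=\hat V_l\big(\hat G_a^{(l)}-\langle\hat G_a^{(l)}\rangle_{\rho_l}\big)\ket{\psi_l}.
\label{S:tangent}
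\end{equation}
These vectors obey $\braket{\psi|y_a^{(l)}}=0$ and $\braket{y_a^{(l)}|y_b^{(l)}}=[\Gamma_l(\rho_l)]_{ab}$.

Let $s_a=\partial_a\ln P$ be the scores, defined on outcomes of nonzero probability. Choose a real basis $\xi_c$ of their span with $\mathbb E\,\xi_c\xi_d=\delta_{cd}$. It has at most $p$ elements, each of mean zero. The corresponding observables $\hat\xi_c$ are functions of one projective measurement. The vectors $\ket{\xi_c}=\hat\xi_c\ket\psi$ are therefore orthonormal and orthogonal to $\ket\psi$.

Set $(Y_l)_{ca}=-\ii\braket{\xi_c|y_a^{(l)}}$, padded with zero rows if necessary. Bessel's inequality gives $Y_l^\dagger Y_l\preceq\Gamma_l(\rho_l)$. With $A=\sum_l\RE Y_l$,
\begin{equation}
\mathbb E\,\xi_cs_a=2\RE\braket{\xi_c|\partial_a\psi}=2A_{ca},
\qquad
(F_C)_{ab}=\sum_c(\mathbb E\,\xi_cs_a)(\mathbb E\,\xi_cs_b)=4(A^\tp A)_{ab}.
\end{equation}
This proves that Eq.~\eqref{eq:exact} is necessary. The use of vectors with real inner products follows Matsumoto's analysis of pure-state models \cite{Matsumoto2002}.

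\subsection{Attainability}
Given $\rho_l$ and $Y_l$, purify $\rho_l$ to $\ket{\psi_l}$ with a sufficiently large ancilla. Fix a $(2p+1)$-dimensional subspace of the joint system, with first basis vector $\bm e_0$. In it define $\tilde Y_l$ as in Eq.~\eqref{eq:Ytilde}, with third block $(\Gamma_l-Y_l^\dagger Y_l)^{1/2}$.

The vector $\bm e_0$ and the columns of $\tilde Y_l$ have the same Gram matrix as $\ket{\psi_l}$ and the vectors $(\hat G_a^{(l)}-\langle\hat G_a^{(l)}\rangle)\ket{\psi_l}$. Some unitary therefore maps the first family to the second. Apply it before window $l$. After the window, undo the evolution at $\bm\theta_0$ and apply the inverse unitary.

Starting from $\bm e_0$, the final state is $\bm e_0-\ii\sum_l\tilde Y_l\bm\delta$, to first order and up to a phase. The measurement leading to Eq.~\eqref{eq:prob} gives $F_C=4B^\tp B$ with $B=\sum_l\RE\tilde Y_l$. Since $A$ is a block of rows of $B$, we have $F_C\succeq4A^\tp A$.

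\subsection{Weighted error}
Let $\mathcal A$ be the set of matrices $A$ in Eq.~\eqref{eq:exact}. It is compact and invariant under left multiplication by orthogonal matrices. It is convex, because $Y^\dagger Y$ is convex in $Y$ and $\Gamma_l$ is concave in $\rho$, both in the semidefinite order. Each $Y_l$ is a contraction times $\Gamma_l^{1/2}$, so the support function of $\mathcal A$ is
\begin{equation}
h(Z)=\max_{A\in\mathcal A}\Tr Z^\tp A=\sum_l\max_\rho\Tr\sqrt{Z\Gamma_l(\rho)Z^\tp}.
\end{equation}

Put $f(A)=\Tr W(A^\tp A)^{-1}=\|W^{1/2}A^{-1}\|_2^2$. Orthogonal invariance gives $\|AZ^\tp\|_1\le h(Z)$ for $A\in\mathcal A$. H\"older's inequality $\|XX'\|_{2/3}\le\|X\|_2\|X'\|_1$, a consequence of Horn's singular-value inequalities \cite{Horn1950}, then yields
\begin{equation}
\|W^{1/2}Z^\tp\|_{2/3}\le\sqrt{f(A)}\;h(Z).
\label{S:holder}
\end{equation}

The function $f$ diverges near singular matrices, so it has a minimizer $A$ in $\mathcal A$. There $df=-2\Tr Z^\tp dA$, with $Z^\tp=A^{-1}A^{-\tp}WA^{-1}$. Minimality over a convex set implies $h(Z)=\Tr Z^\tp A=f(A)$. With $X=W^{1/2}A^{-1}$ we have $W^{1/2}Z^\tp=XX^\tp X$, and hence $\|W^{1/2}Z^\tp\|_{2/3}=f(A)^{3/2}$. Equality thus holds in Eq.~\eqref{S:holder}, which proves Eq.~\eqref{eq:cost}.

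The same argument applies to pump programs, with $N^2\Sigma_l(\mu)$ in place of $\Gamma_l(\rho)$. The matrix $\Sigma_l$ is concave in $\mu$, and Sec.~\ref{S:bound} shows that $r$ modes suffice to realize any of its values.

\subsection{Continuous control}
Assume that $Q_{\bm\theta}(t)$ and $\partial_aQ_{\bm\theta}(t)$ are continuous. Under a continuous control Hamiltonian, Duhamel's formula replaces the sum in Eq.~\eqref{S:tangent} by an integral, with generators $\hat{\bm a}^\dagger\partial_aQ(t)\hat{\bm a}$. The upper bound then gives $\Tr Z^\tp A\le\int_0^Th_t(Z)\,dt$, where $h_t$ is the one-window support function of these generators.

Conversely, windows of length $\tau$ have $K_a^{(l)}=\tau[\partial_aQ(t_l)+o(1)]$, uniformly in $l$. The one-window support function is continuous and homogeneous of degree one in the generators. Thus $h(Z)\to\int_0^Th_t(Z)\,dt$, uniformly for bounded $Z$, and the convex sets converge. The same holds for pump programs, so Results~1 and 2 carry over to continuous control as $\tau\to0$.

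\section{Fixed-number bound}
\label{S:bound}
We drop the window index.

\subsection{A bound independent of the number of modes}
Call Hermitian matrices $B_1,\dots,B_p$ \emph{admissible} if $\|\bm n\cdot\bm B\|\le1$ for all real unit vectors $\bm n$. Equivalently, $\sum_a(\bm v^\dagger B_a\bm v)^2\le1$ for all unit vectors $\bm v$. Put $\hat G_a=\hat{\bm a}^\dagger B_a\hat{\bm a}$ and $\hat H=\sum_a\hat G_a^2$. We show that in the $N$-photon sector
\begin{equation}
\|\hat H\|\le\big(q+\sqrt{q^2+N^2}\big)^2,\qquad q=\sqrt{p(p-1)} .
\label{S:lemma}
\end{equation}
The proof combines Bogolubov's approximating-Hamiltonian method \cite{Bogolubov1966} with a double-commutator bound on fluctuations, of the kind used in Ref.~\cite{Pitaevskii1991}.

If the $B_a$ commute, every joint eigenvalue of the $\hat G_a$ is a sum of $N$ vectors in the unit ball, so $\|\hat H\|\le N^2$. This covers $p=1$. For $p\ge2$, let $\Lambda$ be the supremum of $\|\hat H\|$ over admissible tuples at fixed $p,M,N$. Then $N^2\le\Lambda\le pN^2$.

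Fix an admissible tuple. For $0\le t\le1$ define
\begin{equation}
\Psi(t)=\max_\psi\big[\langle\hat H\rangle_\psi-tV(\psi)\big],
\qquad V(\psi)=\sum_a\Var_\psi\hat G_a .
\end{equation}
We have $\Psi(0)=\|\hat H\|$ and $\Psi(1)=\max_\psi|\langle\hat{\bm G}\rangle_\psi|^2\le N^2$. The function $\Psi$ is convex and Lipschitz. For almost every $t$, its derivative is $-V(\psi)$ at a maximizer $\psi$. It remains to bound this variance for $t>0$.

Let $\bm x=\langle\hat{\bm G}\rangle_\psi$, and for $\bm x'\in\mathbb R^p$ put
\begin{equation}
\hat H_{\bm x'}=\hat H-t\sum_a(\hat G_a-x'_a)^2=(1-t)\hat H+2t\,\bm x'\cdot\hat{\bm G}-t|\bm x'|^2 .
\end{equation}
In any state, $\sum_a\langle(\hat G_a-x'_a)^2\rangle\ge V$. Therefore $\hat H_{\bm x'}\preceq\Psi(t)$ for every $\bm x'$, while $\langle\hat H_{\bm x}\rangle_\psi=\Psi(t)$. It follows that $\hat E=\Psi(t)-\hat H_{\bm x}$ is positive semidefinite and annihilates $\psi$. Shifting the $a$th component of $\bm x$ by $y$ gives
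\begin{equation}
\hat E-2ty(\hat G_a-x_a)+ty^2\succeq0 .
\end{equation}
Take the expectation in $\psi+z\phi_a$, with $\phi_a=(\hat G_a-x_a)\psi$ and $z$ real. The lowest-order terms in $(y,z)$ are
\begin{equation}
z^2\braket{\phi_a|\hat E|\phi_a}-4tyz\|\phi_a\|^2+ty^2 .
\end{equation}
This quadratic form must be nonnegative. Using $\hat E\psi=0$, we obtain
\begin{equation}
4t\|\phi_a\|^4\le\braket{\phi_a|\hat E|\phi_a}
=\tfrac12\big\langle[\hat G_a,[\hat G_a,\hat H_{\bm x}]]\big\rangle_\psi .
\label{S:sumrule}
\end{equation}

Now let $\hat D_b=\sum_a[\hat G_a,[\hat G_a,\hat G_b]]=\hat{\bm a}^\dagger d_b\hat{\bm a}$, where $d_b=\sum_a[B_a,[B_a,B_b]]$. The sum over $a$ is invariant under orthogonal changes of the tuple. To evaluate $\bm n\cdot\bm d$, choose $\bm n$ as the first basis vector. The first term then vanishes, and each of the others has norm at most $4$. Hence $\bm d/[4(p-1)]$ is itself admissible, and
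\begin{equation}
\Big\|\sum_b\hat D_b^2\Big\|\le16(p-1)^2\Lambda,
\qquad|\langle\hat{\bm D}\rangle|\le4(p-1)N .
\end{equation}
We also have
\begin{equation}
[\hat G_a,[\hat G_a,\hat G_b^2]]=2[\hat G_a,\hat G_b]^2+\{\hat G_b,[\hat G_a,[\hat G_a,\hat G_b]]\}.
\end{equation}
The first term on the right is negative semidefinite, being the square of an anti-Hermitian operator. Sum Eq.~\eqref{S:sumrule} over $a$, and use the Cauchy--Schwarz inequality with $|\bm x|\le N\le\sqrt\Lambda$:
\begin{equation}
4t\sum_a\|\phi_a\|^4\le(1-t)\RE\sum_b\langle\hat G_b\hat D_b\rangle+t\,\bm x\cdot\langle\hat{\bm D}\rangle\le4(p-1)\Lambda .
\end{equation}
Thus $V(\psi)=\sum_a\|\phi_a\|^2\le(p\sum_a\|\phi_a\|^4)^{1/2}\le q\sqrt{\Lambda/t}$. Integrating over $t$ gives $\|\hat H\|\le N^2+2q\sqrt\Lambda$. Taking the supremum over tuples, we find
\begin{equation}
\Lambda\le N^2+2q\sqrt\Lambda ,
\end{equation}
which is Eq.~\eqref{S:lemma}.

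\subsection{Matrix form}
Here take $\gamma=(q+\sqrt{q^2+N^2})/N$, or $\gamma=1$ for commuting generators. Let $\mathcal D$ be the set of real symmetric matrices $S$ with $S\preceq\Sigma(\mu)$ for some $\mu$. It is closed by compactness of the set of distributions, and convex by concavity of $\Sigma$.

Suppose that $S=\RE\Gamma(\rho)/(\gamma N)^2$ lies outside $\mathcal D$. Then some symmetric $\Omega$ separates it from $\mathcal D$. Since $\mathcal D$ is closed downward, $\Omega\succeq0$, and
\begin{equation}
\Tr\Omega S>R^2\equiv\max_\mu\Tr\Omega\Sigma(\mu)
=\min_{\bm c}\max_{\bm v}\big|\Omega^{1/2}(\bm k(\bm v)-\bm c)\big|^2 .
\label{S:separate}
\end{equation}
The last equality is the minimax theorem. The function $\mathbb E_\mu|\Omega^{1/2}(\bm k-\bm c)|^2$ is linear in $\mu$ and convex in $\bm c$, and $\bm c$ can be restricted to the convex hull of the values of $\bm k$.

For the minimizing $\bm c$ and $R>0$, the tuple $\bm B=\Omega^{1/2}(\bm K-\bm c\,\mathbb I)/R$ is admissible. A variance is at most a second moment, so $\Tr\Omega\RE\Gamma\le R^2\|\hat H\|\le R^2\gamma^2N^2$. If $R=0$, then $\Omega^{1/2}(\bm K-\bm c\,\mathbb I)=0$ and the trace vanishes. Both cases contradict Eq.~\eqref{S:separate}, so Eq.~\eqref{eq:meanfield} holds.

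The covariance is fixed by $p(p+3)/2$ moments. By Carath\'eodory's theorem, $\mu$ can be replaced by a distribution on $p(p+3)/2+1=r$ modes with the same moments.

The order $p/N$ in this bound cannot be improved uniformly in $M$. Let the $K_a$ anticommute and square to $\mathbb I$, so that $\Tr\Sigma(\mu)\le1$. Take $\rho$ to be the uniform mixture of $2p$ states $\ket N_{\bm v}$, with one eigenvector $\bm v$ for each eigenvalue $\pm1$ of each $K_a$. Then $\Tr\Gamma=N(N-1)+Np$, which forces $\gamma^2\ge1+(p-1)/N$.

\subsection{A bound independent of the number of parameters}
We use the Husimi distribution, as in the quantitative de Finetti theorem \cite{Christandl2007,Lewin2015}. Let $d\mu=\mathcal N_N\,{}_{\bm v}\!\braket{N|\rho|N}_{\bm v}\,d\bm v$, where $\mathcal N_N=\binom{N+M-1}N$ and $d\bm v$ is uniform. Put $J=N+M$.

We have $\hat a_j\ket{N+1}_{\bm v}=\sqrt{N+1}\,v_j\ket N_{\bm v}$ and $(N+1)\mathcal N_{N+1}=J\mathcal N_N$. Inserting the resolution of the identity for $N+1$ and $N+2$ photons gives
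\begin{equation}
\langle\hat a_j\hat a_i^\dagger\rangle=J\,\mathbb E_\mu v_j\bar v_i,
\qquad
\langle\hat a_j\hat a_{j'}\hat a_i^\dagger\hat a_{i'}^\dagger\rangle=J(J+1)\,\mathbb E_\mu v_jv_{j'}\bar v_i\bar v_{i'} .
\end{equation}
For Hermitian $K$, write $k=\bm v^\dagger K\bm v$ and $\hat G'=\hat{\bm a}^\dagger K\hat{\bm a}+\Tr K$. Contracting the two identities with $K$ gives $\langle\hat G'\rangle=J\,\mathbb Ek$ and $\langle\hat G'^2\rangle=J(J+1)\mathbb Ek^2-J\,\mathbb E\,\bm v^\dagger K^2\bm v$. Therefore
\begin{equation}
\Var_\rho\hat G'=J^2\Var_\mu k-J\,\mathbb E_\mu(\bm v^\dagger K^2\bm v-k^2)\le J^2\Var_\mu k .
\end{equation}
Applying this to every real combination of the $K_a$ proves Eq.~\eqref{eq:meanfield} with $\gamma=1+M/N$.

\section{Programmable preparation and readout}
\label{S:gates}

\subsection{Controlled reflection}
With the pump empty, $\hat S^\dagger_{e^{\ii\alpha}\bm u}\hat S_{\bm u}$ acts as $e^{\ii\alpha\hat n_{\bm u}}$ and leaves the pump empty. By the spectral theorem, every passive transformation is a product of such rotations.

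Inserting $\hat U_K$ between the two swaps adds the factor $(-1)^{n_{\bm u}(n_{\bm u}-1)/2}$. Take $\alpha=\pm\pi/2$ and check the four residues of $n_{\bm u}$ modulo $4$:
\begin{equation}
\hat\Phi^\pm_{\bm u}=\hat S^\dagger_{\pm\ii\bm u}\hat U_K\hat S_{\bm u}
=\begin{cases}1,&n_{\bm u}\text{ even},\\\pm\ii,&n_{\bm u}\text{ odd}.\end{cases}
\end{equation}
This is the cat-generating pulse of Refs.~\cite{YurkeStoler1986,Peng2026}, with its linear phase removed. The gates $\hat\Phi^+_{\bm u}$ and $\hat\Phi^-_{\bm u}$ are mutually inverse.

For orthonormal modes $x,y$, define $x_\pm=(x\pm y)/\sqrt2$ and
\begin{equation}
\hat C_{xy}=\hat\Phi^+_{x_-}\hat\Phi^-_{x_+}.
\end{equation}
If $n_x+n_y$ is even, the modes $x_\pm$ have equal parity and $\hat C_{xy}=1$. If it is odd, then $\hat C_{xy}=-\ii(-1)^{\hat n_{x_-}}$. This is $-\ii$ times the exchange $x\leftrightarrow y$.

Next put $\hat Z_{xy}=\hat C^{-1}_{x,\ii y}\hat C_{xy}$. For odd total number the prefactors cancel. The exchange $x\leftrightarrow y$ followed by $x\leftrightarrow\ii y$ sends $x\to-\ii x$ and $y\to\ii y$, which gives $\ii^{\,\hat n_y-\hat n_x}$.

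If $n_c$ is even and $n_e=0$, the totals $n_{\bm u}+n_c$ and $n_{\bm u}+n_e$ both have the parity of $n_{\bm u}$. Hence
\begin{equation}
\hat Z^{-1}_{\bm ue}\hat Z_{\bm uc}=(-1)^{n_{\bm u}n_c/2}.
\end{equation}
Finally, $\hat C_{cf}$ fixes $\ket{0,2}_{cf}$ and sends $\ket{1,2}_{cf}$ to $-\ii\ket{2,1}_{cf}$. It therefore doubles $n_c\in\{0,1\}$, and its inverse restores the initial occupations and removes the phase. This proves Eq.~\eqref{eq:gate}, with $2+4+4+2=12$ Kerr pulses. A window uses at most $2r$ such gates, that is, $12(p+1)(p+2)$ pulses.

\subsection{Signal on the marker}
Since $\hat\Xi_l^2=1$, the sequence for window $l$ equals
\begin{equation}
1-\ii\sum_a\delta_a\,O_l^\tp\hat\Xi_l\hat G_a^{(l)}\hat\Xi_lO_l+\mathcal O(\delta^2).
\end{equation}
The first-order terms of different windows therefore add. The zeroth-order state is the product $\bm e_0\otimes\ket N_{\bm w}$. Only the part of the first-order term along $\ket N_{\bm w}$ affects the marker's reduced state at first order.

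For marker position $j$, the expectation of $\hat\Xi_l\hat G_a^{(l)}\hat\Xi_l$ in $\ket N_{\bm w}$ is $Nk_a^{(l)}(\bm v_{lj})$. Window $l$ thus contributes
\begin{equation}
-\ii NO_l^\tp\big[(\bar{\bm k}^{(l)}\!\cdot\bm\delta)\,\bm\varphi_l+\Delta_l\bm\delta\big]
=-\ii N\big[(\bar{\bm k}^{(l)}\!\cdot\bm\delta)\,\bm e_0+\tilde Y_l\bm\delta\big].
\end{equation}
The term along $\bm e_0$ is a global phase. This proves Eq.~\eqref{eq:marker}, from which Eqs.~\eqref{eq:prob} and \eqref{eq:FC} follow.

\subsection{Comparison with an arbitrary strategy}
Purify the strategy as in Sec.~\ref{S:exact}, and put $\ket{y_a}=\sum_l\ket{y_a^{(l)}}$. Then $(F_Q)_{ab}=4\RE\braket{y_a|y_b}$. Choose a basis $\ket{\eta_c}$ of the real span of the $\ket{y_a}$ that is orthonormal for $\RE\braket{\cdot|\cdot}$. Set $(X_l)_{ca}=\RE\braket{\eta_c|y_a^{(l)}}$, padded with zero rows if necessary. Parseval's identity, Bessel's inequality and Eq.~\eqref{eq:meanfield} give
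\begin{equation}
F_Q=4\Big(\sum_lX_l\Big)^{\!\tp}\Big(\sum_lX_l\Big),
\qquad
X_l^\tp X_l\preceq\RE\Gamma_l(\rho_l)\preceq\gamma^2N^2\Sigma_l(\mu_l).
\end{equation}
Thus $Y_l=X_l/(\gamma N)$ defines a pump program, and Eq.~\eqref{eq:FC} gives $F_C\succeq F_Q/\gamma^2$.

The first value in Eq.~\eqref{eq:gamma} satisfies $\gamma^{-2}=1-2q/(\gamma N)\ge1-2p/N$. The second satisfies $\gamma^{-2}\ge1-2M/N$. This completes the proof of Result~2.

\section{Two-terminal examples}

\subsection{Oscillating signal}
Write $\bm f(t)=(\cos\omega t,\sin\omega t)^\tp$. The instantaneous matrix $\Gamma$ equals $\bm f\bm f^\tp\Var[(\hat n_1-\hat n_2)/2]$, and this variance is at most $N^2/4$. Hence $h(\mathbb I)=NT/2$. Since $\|\mathbb I\|_{2/3}=2^{3/2}$, Eq.~\eqref{eq:cost} gives $\mathcal E\ge8/(N^2T^2)$.

Take $n\ge3$ windows per period, with length $\tau$ and midpoints $t_l$, and put $s=\operatorname{sinc}(\pi/n)$. Then $K^{(l)}_a=\tau sf_a(t_l)\sigma_z/2$. Equal weights on the two physical terminals give $\Sigma_l=(\tau s/2)^2\bm f\bm f^\tp$, with $\bm f=\bm f(t_l)$. The choice $Y_l=(\tau s/2)\bm f\bm f^\tp$ saturates Eq.~\eqref{eq:program}, and $\sum_lY_l=(Ts/4)\mathbb I$. Therefore $\mathcal E=8/(NTs)^2$.

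Now consider passive linear control of $N$ photons, with any finite number of extra modes. If $u(t)$ is the controlled one-photon propagator, the whole interrogation has the one-body generators
\begin{equation}
K_a=\int_0^Tf_a(t)\,u^\dagger(t)\Big(\frac{\sigma_z}2\oplus0\Big)u(t)\,dt,
\qquad
\|\bm n\cdot\bm K\|\le\frac12\int_0^T|\bm n\cdot\bm f|\,dt=\frac T\pi .
\end{equation}
Equation~\eqref{S:lemma} with $p=2$ gives $\Tr F_Q\le4(T/\pi)^2(\sqrt2+\sqrt{2+N^2})^2$, whatever the number of modes. The inequality $\Tr F^{-1}\ge4/\Tr F$ then yields Eq.~\eqref{eq:linear}.

This bound is tight as $N\to\infty$. Use a NOON state, and exchange the terminals whenever $f_a$ changes sign. Alternating between $a=1$ and $a=2$ from run to run gives $\mathcal E=\pi^2/(N^2T^2)$.

For $n=6$ the pump has $\mathcal E=8\pi^2/(9N^2T^2)$. This is below Eq.~\eqref{eq:linear} when $\sqrt2+\sqrt{2+N^2}<3N/\sqrt8$, that is, when $N>24$.

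\subsection{Three noncommuting parameters}
In the rotating frame, the instantaneous generators are unitarily equivalent to the components of a spin $N/2$. Thus $\Tr\Gamma\le N(N+2)/4$ and $h(\mathbb I)\le T\sqrt{3N(N+2)/4}$. With $\|\mathbb I\|_{2/3}^2=27$, Eq.~\eqref{eq:cost} gives $\mathcal E\ge9/[N(N+2)T^2]$. The maximally mixed state has $\Gamma=N(N+2)\mathbb I/12$ and attains this value through Result~1. A tetrahedron of modes has instantaneous covariance $\mathbb I/12$, so the pump attains $F_C=N^2T^2\mathbb I/3$ as $\tau\to0$.

\section{Number of Kerr pulses}

\subsection{One window}
For $m=1$ we have $F_Q\preceq4\gamma^2N^2\Sigma(\mu)$, with $\mu$ finitely supported. The distributions on the same support with the same mean of $\bm k$ form a polytope. It is defined by nonnegativity and $p+1$ linear equations, so each vertex has at most $p+1$ nonzero weights. On this polytope $\Sigma$ is affine. Hence $\Sigma(\mu)=\sum_s\lambda_s\Sigma(\mu_s)$, where the $\mu_s$ are vertices and the $\lambda_s$ are probabilities.

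In a fraction $\lambda_s$ of the runs, start the marker in $\bm\varphi$ for $\mu_s$, and take $\bm w$ to be one of its modes. At most $p$ controlled reflections are then needed in each direction. Equations~\eqref{eq:marker}--\eqref{eq:FC} hold with $\bm e_0$ replaced by $\bm\varphi$ and $\tilde A$ by $\Delta$. The average FI matrix per run is $4N^2\Sigma(\mu)$, as required.

\subsection{Lower bound}
Let $m=1$ and $M=p+1$, and let the $K_a$ be a Hilbert--Schmidt orthonormal basis of the traceless real diagonal matrices. Equal weights on the physical terminals give $F_C=4N^2\mathbb I/M$, and hence the error $\mathcal E_0=pM/(4N^2)$.

Suppose a probe is made from $s$ occupied modes by passive transformations and $L$ single-mode Kerr pulses of arbitrary duration. Each Kerr pulse adds at most one dimension to the space of occupied modes. The terminal photons therefore lie in a subspace of dimension at most $d=s+L$. Let $\Pi$ project onto it, and let $E_i=\Pi\bm e_i\bm e_i^\dagger\Pi$.

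On this probe, $\hat n_i$ and $\hat{\bm a}^\dagger E_i\hat{\bm a}$ have the same mean and the same normal-ordered second moment. Their variances, summed over $i$, thus differ by at most $N$. The $E_i$ are orthogonal projections of an orthonormal family of matrices. Their summed variance is therefore at most that of a full orthonormal basis of Hermitian matrices on the subspace. For such a basis, the second moments sum to at most $N(N+d-1)$, by the value of the quadratic Casimir operator. The squared means sum to at least $N^2/d$. It follows that
\begin{equation}
\Tr F_Q\le4\sum_i\Var\hat n_i\le4N^2\Big(1-\frac1d+\frac dN\Big),
\qquad
\frac{\mathcal E}{\mathcal E_0}\ge\frac{1-1/M}{1-1/d+d/N},
\end{equation}
where we used $\mathcal E\ge p^2/\Tr F_Q$. The bound also holds when probes are alternated between runs. For fixed $L$, optimality as $N\to\infty$ requires $d\ge M$, that is, $L\ge p+1-s$.
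\end{widetext}

\begin{thebibliography}{99}
\bibitem{Giovannetti2006} V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. \textbf{96}, 010401 (2006).
\bibitem{PangBrun2014} S. Pang and T. A. Brun, Phys. Rev. A \textbf{90}, 022117 (2014).
\bibitem{PangJordan2017} S. Pang and A. N. Jordan, Nat. Commun. \textbf{8}, 14695 (2017).
\bibitem{Ragy2016} S. Ragy, M. Jarzyna, and R. Demkowicz-Dobrza\'nski, Phys. Rev. A \textbf{94}, 052108 (2016).
\bibitem{Kolenderski2008} P. Kolenderski and R. Demkowicz-Dobrza\'nski, Phys. Rev. A \textbf{78}, 052333 (2008).
\bibitem{Baumgratz2016} T. Baumgratz and A. Datta, Phys. Rev. Lett. \textbf{116}, 030801 (2016).
\bibitem{Yuan2016} H. Yuan, Phys. Rev. Lett. \textbf{117}, 160801 (2016).
\bibitem{Gorecki2020} W. G\'orecki, S. Zhou, L. Jiang, and R. Demkowicz-Dobrza\'nski, Quantum \textbf{4}, 288 (2020).
\bibitem{Hu2024} Z. Hu \emph{et al.}, Control incompatibility in multiparameter quantum metrology, arXiv:2411.18896.
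\bibitem{Hu2026} Z. Hu, H. Yuan, L. Jiang, and Z. H. Saleem, Optimal Hamiltonian parameter estimation in the presence of nuisance parameters, arXiv:2609.12857.
\bibitem{Abbasgholinejad2026} E. Abbasgholinejad \emph{et al.}, Multiparameter function estimation for general Hamiltonians, arXiv:2605.04136.
\bibitem{Li2026} L. Li, Z. Hu, L. Chen, Y. Yang, and H. Yuan, Optimal strategies for multi-parameter quantum metrology, arXiv:2608.01114.
\bibitem{Liu2026} S. Liu, O. Lib, M. Gessner, Q. He, M. Huber, and G. Vitagliano, Multiparameter Heisenberg scaling with little but high-dimensional entanglement, arXiv:2612.13379.
\bibitem{Peng2026} Y. Peng, Programmable Heisenberg-limit sensor from a nonlinear quantum energy pump, arXiv:2608.10308.
\bibitem{Denis2025} J. Denis, C. Read, and J. Martin, Coherent generation and protection of anticoherent spin states, arXiv:2505.06154.
\bibitem{Weimar2026} M. Weimar \emph{et al.}, From classical scattering data to Heisenberg-scaling multiparameter sensing, arXiv:2612.07464.
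\bibitem{Isogawa2026} T. Isogawa \emph{et al.}, Approaching the limit in multiparameter AC magnetometry with quantum control, arXiv:2602.17648.
\bibitem{Kannan2026} I. Kannan, A. Venkatesh, and J. Cotler, Algorithmic quantum sensing, arXiv:2611.25572.
\bibitem{Matsumoto2002} K. Matsumoto, J. Phys. A \textbf{35}, 3111 (2002).
\bibitem{Horn1950} A. Horn, Proc. Natl. Acad. Sci. USA \textbf{36}, 374 (1950).
\bibitem{Bogolubov1966} N. N. Bogolubov, Jr., Physica \textbf{32}, 933 (1966).
\bibitem{Pitaevskii1991} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\bibitem{Christandl2007} M. Christandl, R. K\"onig, G. Mitchison, and R. Renner, Commun. Math. Phys. \textbf{273}, 473 (2007).
\bibitem{Lewin2015} M. Lewin, P. T. Nam, and N. Rougerie, Remarks on the quantum de Finetti theorem for bosonic systems, arXiv:1310.2200.
\bibitem{YurkeStoler1986} B. Yurke and D. Stoler, Phys. Rev. Lett. \textbf{57}, 13 (1986).
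\end{thebibliography}

\end{document}
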